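# The Fifteen Substitution Cores of Team Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logics with team semantics are not closed under uniform substitution. We determine their *laws*: the entailments between schemas, built with the standard team connectives and quantifiers, all of whose substitution instances are valid. The laws of an arbitrary first-order team logic depend only on which of six closure conditions it satisfies. On an infinite domain there are exactly fifteen possible sets of laws, and we give a complete natural deduction system for each. In particular, the laws of dependence logic and independence logic are recursively axiomatizable, although these logics are not. An analogous classification holds for propositional and modal team logics, where the fifteen sets are decidable. We also decide the laws of bilateral state-based modal logic and two of its extensions in their full languages.

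## 1 Introduction

This paper is about the principles of team semantics that survive substitution. In team semantics, formulas are evaluated at sets of worlds or assignments. Atomic formulas denote very special properties of such sets, so an entailment between atoms need not hold for compound formulas:

(1) **Failures of substitution**

- a. $p\wedge(q\vee r)\vDash(p\wedge q)\vee(p\wedge r)$
- b. $p\vee p\vDash p$

Both entailments are valid. The first fails when $p$ is replaced by the nonemptiness atom $\mathrm{NE}$, and the second when $p$ is replaced by a dependence atom. Other entailments hold whatever is substituted. An example is the principle behind the account of free choice in bilateral state-based modal logic, BSML [2]:

(2) **Free choice.** $\Diamond((\phi\wedge\mathrm{NE})\vee(\psi\wedge\mathrm{NE}))\vDash\Diamond\phi\wedge\Diamond\psi$

We call such an entailment a *law*. The set of laws of a logic is its *substitution core*.

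Aloni, Anttila and Yang [3] axiomatize BSML and its extensions $\mathrm{BSML}^{\oslash}$ and $\mathrm{BSML}^{\sqcup}$ by the emptiness operator and the global disjunction. As is usual for team logics, their systems restrict principles like (1) by side conditions, which are justified by *closure properties* such as downward closure and union closure. This raises two questions. Can the laws of a team logic be axiomatized? And do the familiar closure properties account for all of them?

The results for neighbouring languages are mostly negative. The core of propositional inquisitive logic is Medvedev's logic [7], which was recently shown to be undecidable and hence not recursively axiomatizable [1, 18]. Engström and Lorimer Olsson [9] study a substitution-closed logic of arbitrary team properties. Knudstorp [15] shows that it is undecidable already for split disjunction and the Boolean connectives.

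Closest to the present paper is Engström's first-order logic of team properties [8], whose interpretation of predicates we use. He shows that the core of first-order team logic with Boolean negation agrees with his logic on finite structures, but not on arbitrary structures. As for dependence logic and independence logic [13], their validities are not even arithmetical [20], though their first-order consequences can be axiomatized [14, 17].

We answer both questions positively for schemas built from classical literals, $\mathrm{NE}$, conjunction, the two disjunctions and the two quantifiers. The *substituted formulas* may come from any team logic, with any dependency atoms or further connectives. The schemas themselves do not mention these additional operators.

In the first part of the paper, we show that the laws of a team logic are determined by six conditions: the empty team property, union closure, convexity, and a conditional version of each (Theorem 3.6). For instance, the following three logics have the same laws:

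- constancy logic, whose sentences are first-order [10];
- dependence logic;
- dependence logic with intuitionistic implication, which has full second-order strength [22].

Exactly fifteen combinations of the six conditions occur. The logics of [3] represent three of them.

In the second part, we give a natural deduction system for each combination and prove it complete for the standard semantics (Theorems 4.3 and 4.4). So on infinite structures every first-order team logic has a recursively enumerable core, however complicated the logic is. We then prove the classification for modal schemas without $\mathrm{NE}$, using the modalities of modal dependence logic, and show that the fifteen cores are decidable (Theorem 4.9). The restriction on $\mathrm{NE}$ is necessary there. Finally, we decide the cores of the three logics of [3] in their full languages (Theorem 4.11).

Several ingredients are borrowed. Minimal valuations are a standard device of correspondence theory. Lemma 3.4 adapts Galliani's flattening argument for upward closed atoms [12]. Labelling formulas by first-order definable teams is also due to Galliani [11], who proved completeness for a Henkin-style semantics. The building blocks in Theorem 3.1 are familiar from normal forms for particular logics [5, 23, 24].

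Section 2 fixes the definitions. Section 3 contains the results on expressive power and the reduction of laws to closure conditions. Section 4 gives the axiomatizations and decision procedures, and Section 5 lists some open problems.

## 2 Team Logics and Their Laws

We first introduce the closure conditions for abstract families of sets, and then turn to schemas and logics.

**Definition 2.1 (Properties).** A *property* over a nonempty set $I$ is a family $\mathcal P\subseteq\wp(I)$. It is *finite* if $I$ is finite, and *flat* if $\mathcal P=\wp(A)$ for some $A\subseteq I$. Put
$$\mathcal P\vee\mathcal Q=\{S\cup T\mid S\in\mathcal P,\ T\in\mathcal Q\}.$$
For $\rho:I\to\wp(I')$, write $\rho[S]=\bigcup_{i\in S}\rho(i)$. The *pullback* of a property $\mathcal Q$ over $I'$ is
$$\rho^*\mathcal Q=\{S\subseteq I\mid\rho[S]\in\mathcal Q\}.$$
Functions and partial functions count as maps $\rho$ whose values have at most one element. The *image* of $\mathcal P$ along a function $f$ is $\{f[S]\mid S\in\mathcal P\}$.

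**Definition 2.2 (Closure types).** The six *closure conditions* on $\mathcal P$ are:

- $\mathsf E$: $\emptyset\in\mathcal P$.
- $\mathsf U$: if $S,T\in\mathcal P$, then $S\cup T\in\mathcal P$.
- $\mathsf C$: if $S,S'\in\mathcal P$ and $S\subseteq T\subseteq S'$, then $T\in\mathcal P$.
- $\mathsf E_0$: if $\mathcal P\neq\emptyset$, then $\mathsf E$ holds.
- $\mathsf U_0$: if $\emptyset\in\mathcal P$, then $\mathsf U$ holds.
- $\mathsf C_0$: if $\emptyset\in\mathcal P$, then $\mathsf C$ holds (so that $\mathcal P$ is downward closed).

A set $\tau$ of these conditions is a *closure type* if:

- (a) whenever $\tau$ contains $\mathsf E$, $\mathsf U$ or $\mathsf C$, it contains the subscripted version;
- (b) if $\mathsf E_0,\mathsf U_0\in\tau$ then $\mathsf U\in\tau$, and if $\mathsf E_0,\mathsf C_0\in\tau$ then $\mathsf C\in\tau$;
- (c) if $\mathsf C\in\tau$, then $\mathsf E_0\in\tau$ or $\mathsf U\in\tau$.

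There are $2^3=8$ types containing $\mathsf E_0$, and $3\cdot3-2=7$ others.

| Closure type | Examples |
|---|---|
| all six conditions | classical logic |
| $\{\mathsf E,\mathsf E_0,\mathsf C,\mathsf C_0\}$ | dependence logic |
| $\{\mathsf E,\mathsf E_0,\mathsf U,\mathsf U_0\}$ | inclusion logic |
| $\{\mathsf E,\mathsf E_0\}$ | independence logic |
| the four types above, without $\mathsf E$ | the same logics with an unsatisfiable atom |
| $\{\mathsf U,\mathsf U_0,\mathsf C,\mathsf C_0\}$ | BSML; first-order logic with $\mathrm{NE}$ |
| $\{\mathsf U,\mathsf U_0\}$ | $\mathrm{BSML}^{\oslash}$ |
| $\emptyset$ | $\mathrm{BSML}^{\sqcup}$; first-order logic with Boolean negation |
| $\{\mathsf C_0\}$ | dependence logic with $\mathrm{NE}$ |
| $\{\mathsf U_0\}$, $\{\mathsf U_0,\mathsf C_0\}$, $\{\mathsf U,\mathsf U_0,\mathsf C_0\}$ | see Theorem 4.4 |

**Fact 2.3.** *If a condition is not in the closure type $\tau$, then some finite property satisfying $\tau$ violates it.*

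*Proof.* Each property below violates exactly the conditions listed under it. By (a) and (b), one of them is as required. ∎

| $\emptyset$ | $\{\{1\}\}$ | $\{\emptyset,\{1\},\{2\}\}$ | $\{\emptyset,\{1,2\}\}$ | $\{\{1\},\{2\}\}$ | $\{\{1\},\{1,2,3\}\}$ |
|---|---|---|---|---|---|
| $\mathsf E$ | $\mathsf E,\mathsf E_0$ | $\mathsf U,\mathsf U_0$ | $\mathsf C,\mathsf C_0$ | $\mathsf E,\mathsf E_0,\mathsf U$ | $\mathsf E,\mathsf E_0,\mathsf C$ |

**Lemma 2.4 (Preservation).** *Flat properties satisfy all six conditions. Each condition is preserved by arbitrary intersections and by pullbacks. For a closure type $\tau$, the properties satisfying $\tau$ are also closed under images and under $\vee$.*

*Proof.* The claims about flat properties and intersections are immediate. For pullbacks, note that $S\mapsto\rho[S]$ preserves $\emptyset$, unions and inclusions.

An image of $\mathcal P$ contains $\emptyset$ iff $\mathcal P$ does, and images preserve union closure and downward closure. So they preserve every condition other than $\mathsf C$. Suppose $\mathsf C\in\tau$. If $\mathsf E_0\in\tau$, then $\mathsf C$ follows from $\mathsf E_0$ and $\mathsf C_0$. Otherwise $\mathsf U\in\tau$. Given $S,S'\in\mathcal P$ with $f[S]\subseteq T\subseteq f[S']$, the set $(S\cup S')\cap f^{-1}[T]$ lies between $S$ and $S\cup S'$ and has image $T$.

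To obtain $\mathcal P\vee\mathcal Q$, take two disjoint copies of $I$. Pull $\mathcal P$ and $\mathcal Q$ back along the partial projections defined on the first and second copy, intersect, and take the image in $I$. ∎

We work with a vocabulary containing countably many relation symbols of each arity, and with *metavariables* $P,Q,\dots$ of positive arities.

**Definition 2.5 (Schemas).** *Schemas* are generated by
$$\phi::=\alpha\mid P(\bar x)\mid\mathrm{NE}\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\sqcup\phi\mid\exists x\phi\mid\forall x\phi,$$
where $\alpha$ is $\bot$, $\top$ or a first-order literal, possibly an equality or inequality. A *sequent* is a pair $\phi\Rightarrow\psi$ of schemas.

Fix a tuple $\bar v$ containing all variables of the schemas under discussion. A *team* on a structure $\mathfrak M$ with domain $M$ is a set $X$ of assignments to $\bar v$. Write
$$X(\bar x)=\{a(\bar x)\mid a\in X\},\qquad X[M/x]=\{a[m/x]\mid a\in X,\ m\in M\}.$$

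**Definition 2.6 (Semantics).** A *valuation* $V$ assigns to each $k$-ary metavariable a property over $M^k$. Relative to $\mathfrak M$ and $V$:

- $X\vDash\alpha$ iff every $a\in X$ satisfies $\alpha$;
- $X\vDash P(\bar x)$ iff $X(\bar x)\in V(P)$;
- $X\vDash\mathrm{NE}$ iff $X\ne\emptyset$;
- $X\vDash\phi\wedge\psi$ iff $X\vDash\phi$ and $X\vDash\psi$;
- $X\vDash\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y\vDash\phi$ and $Z\vDash\psi$;
- $X\vDash\phi\sqcup\psi$ iff $X\vDash\phi$ or $X\vDash\psi$;
- $X\vDash\exists x\phi$ iff $Y\vDash\phi$ for some $Y$ with $Y[M/x]=X[M/x]$;
- $X\vDash\forall x\phi$ iff $X[M/x]\vDash\phi$.

A *$\tau$-valuation* is one whose values satisfy $\tau$. The sequent $\phi\Rightarrow\psi$ is *$\tau$-valid on $M$* if every team satisfying $\phi$ satisfies $\psi$, for all structures with domain $M$ and all $\tau$-valuations.

These are the usual lax clauses. Satisfaction is monotone in $V$. For first-order $\alpha$, let $\alpha\hookrightarrow\phi$ abbreviate $\neg\alpha\vee(\alpha\wedge\phi)$, with negations pushed inwards. It holds in $X$ iff $\phi$ holds in $\{a\in X\mid a\vDash\alpha\}$.

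**Definition 2.7 (Team logics and laws).** A *first-order team logic* $L$ is a set of formulas, with a satisfaction relation for teams, such that:

- $L$ contains the literals and is closed under $\wedge,\vee,\exists,\forall$, interpreted as above;
- $L$ is closed under renaming variables and relation symbols, with the usual semantic effect;
- each $\theta\in L$ has finitely many relation symbols and free variables $\bar x$, and whether $X\vDash\theta$ depends only on the domain, the interpretation of those symbols, and $X(\bar x)$.

Thus $\theta(x_1,\dots,x_k)$ defines a property $\|\theta\|^{\mathfrak M}$ over $M^k$. A property is *$L$-definable on $M$* if it has this form for some structure with domain $M$. Let $\tau(L,M)$ be the set of closure conditions satisfied by all such properties.

A *substitution* $\sigma$ assigns to each $k$-ary metavariable a formula of $L$ with free variables among $x_1,\dots,x_k$. A sequent is a *law of $L$ on $M$* if, for every $\sigma$, it holds in every structure $\mathfrak M$ with domain $M$ under the valuation $P\mapsto\|\sigma P\|^{\mathfrak M}$.

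In other words, all its substitution instances are valid on $M$. The relation symbols of the substituted formulas can be chosen fresh. So a sequent is a law of $L$ on $M$ iff it holds under all valuations whose values are $L$-definable on $M$.

## 3 Expressive Power and Closure Types

In Section 3.1 we show that every team logic expresses all finite properties of its type. In Section 3.2 we show that these properties suffice for countermodels.

### 3.1 Finite properties

Call a class of finite properties *full* if it contains the flat ones and is closed under $\cap$, $\vee$ and pullbacks along all maps $\rho:I\to\wp(I')$ with $I,I'$ finite. Let $\mathbb C_\tau$ be the class of finite properties satisfying $\tau$. By Fact 2.3 and Lemma 2.4, the fifteen closure types give fifteen different full classes. There are no others.

**Theorem 3.1 (Full classes).** *Let $\mathbb C$ be full, and let $\tau$ be the set of conditions satisfied by all its members. Then $\tau$ is a closure type and $\mathbb C=\mathbb C_\tau$.*

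*Proof.* Let $\mathcal P$ be a finite property over $I$ satisfying $\tau$. We show that $\mathcal P\in\mathbb C$. For $B\subseteq I$ and $i\in K\subseteq I$, put
$$\mathrm{Meet}(B)=\{J\mid J\cap B\ne\emptyset\},\qquad\mathrm{Omit}(K)=\{J\mid K\not\subseteq J\},$$
$$\mathrm{Exit}(i,K)=\{J\mid i\notin J\text{ or }J\not\subseteq K\}.$$

*Case 1: $\mathcal P=\emptyset$.* Then $\mathsf E\notin\tau$, so some $\mathcal Q\in\mathbb C$ omits $\emptyset$. Its pullback along the map with constant value $\emptyset$ is $\mathcal P$.

*Case 2: $\emptyset\in\mathcal P$.* We use two constructions.

(A) Suppose $\mathsf U_0\notin\tau$. Take $\mathcal Q\in\mathbb C$ containing $\emptyset,S,T$ but not $S\cup T$. For each $i\in I$, pull $\mathcal Q$ back along the map sending $i$ to $S$ and every other point to $T$. The intersection of these pullbacks is $\mathcal O=\{J\mid |J|\le1\}$. So for nonempty $K$, using $|K|-1$ copies of $\mathcal O$,
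$$\mathrm{Omit}(K)=\mathcal O\vee\dots\vee\mathcal O\vee\wp(I\setminus K)\in\mathbb C.$$

(B) Suppose $\mathsf C_0\notin\tau$. Take $\mathcal Q\in\mathbb C$ and $\emptyset=S\subseteq T\subseteq S'$ with $S,S'\in\mathcal Q$ and $T\notin\mathcal Q$. Send $i$ to $T$, the other points of $K$ to $S$, and the points outside $K$ to $S'$. The pullback of $\mathcal Q$ is $\mathrm{Exit}(i,K)$, which is therefore in $\mathbb C$.

If $\mathsf U_0,\mathsf C_0\in\tau$, or if $\mathcal P=\wp(I)$, then $\mathcal P$ is flat. Otherwise it suffices to find, for each $K\notin\mathcal P$, a member of $\mathbb C$ that includes $\mathcal P$ and omits $K$.

- If $\mathsf C_0\in\tau$ and $\mathsf U_0\notin\tau$, then $\mathcal P$ is downward closed. Take $\mathrm{Omit}(K)$.
- If $\mathsf U_0\in\tau$ and $\mathsf C_0\notin\tau$, then the union of the members of $\mathcal P$ included in $K$ belongs to $\mathcal P$. It therefore misses some $i\in K$. Take $\mathrm{Exit}(i,K)$.
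- If neither is in $\tau$, take $\mathrm{Omit}(K)\vee\bigcap_{i\in K}\mathrm{Exit}(i,K)$. The second disjunct consists of $\emptyset$ and the sets not included in $K$, so this property is $\wp(I)\setminus\{K\}$.

*Case 3: $\mathcal P\ne\emptyset$ and $\emptyset\notin\mathcal P$.* Then $\mathsf E_0\notin\tau$, so some $\mathcal Q\in\mathbb C$ has a member $S$ but omits $\emptyset$. Sending the points of $B$ to $S$ and all other points to $\emptyset$ shows that $\mathrm{Meet}(B)\in\mathbb C$. Hence $\mathbb C$ contains the upward closure ${\uparrow}\mathcal A$ of every finite property $\mathcal A$. Indeed, ${\uparrow}\mathcal A$ is the intersection of the $\mathrm{Meet}(B)$ for which $B$ meets every member of $\mathcal A$.

If $\mathsf U,\mathsf C\in\tau$, then $\mathcal P={\uparrow}\mathcal P\cap\wp(\bigcup\mathcal P)\in\mathbb C$.

Suppose $\mathsf U\in\tau$ and $\mathsf C\notin\tau$. Carry out (B) without requiring $S=\emptyset$, and intersect with $\mathrm{Meet}(I)$. This gives $\mathrm{Exit}(i,K)\setminus\{\emptyset\}\in\mathbb C$. For nonempty $K\notin\mathcal P$, the union of the members of $\mathcal P$ included in $K$ is empty or in $\mathcal P$, so it misses some $i\in K$. Thus $\mathcal P$ is the intersection of $\mathrm{Meet}(I)$ with properties of this form.

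Finally, suppose $\mathsf U\notin\tau$. Carry out (A) without requiring $\emptyset\in\mathcal Q$, and intersect with $\mathrm{Meet}(I)$ after each of its two steps. We obtain first the family of singletons and then $\mathrm{Omit}(K)\setminus\{\emptyset\}$. This works over any finite carrier.

It follows that $\mathbb C$ contains every nonempty antichain $\mathcal A$ of nonempty sets. To get $\mathcal A$, intersect ${\uparrow}\mathcal A$ with $\mathrm{Omit}(K)\setminus\{\emptyset\}$ for all $K$ included in no member of $\mathcal A$.

Let $D=\mathcal P\cup\{*\}$, with $*$ a new point. Over $I\times D$, consider the antichains
$$\mathcal A_1=\{J\times\{J\}\mid J\in\mathcal P\},\qquad\mathcal A_2=\{K\times(D\setminus\{K\})\mid K\in\mathcal P\}.$$
If $H\in\mathcal P$, then $H\times D\in\mathcal A_1\vee\mathcal A_2$. Conversely, suppose
$$H\times D=(J\times\{J\})\cup(K\times(D\setminus\{K\}))\quad\text{with }J,K\in\mathcal P.$$
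Comparing the pairs with second coordinate $*$ gives $H=K\in\mathcal P$. So $\mathcal P$ is the pullback of $\mathcal A_1\vee\mathcal A_2$ along $i\mapsto\{i\}\times D$.

This proves $\mathbb C=\mathbb C_\tau$. Clauses (a) and (b) of Definition 2.2 are evident. If $\mathsf E_0,\mathsf U\notin\tau$, the last construction puts $\{\{1\},\{1,2,3\}\}$ in $\mathbb C$, so $\mathsf C\notin\tau$. This is clause (c). ∎

**Corollary 3.2 (Expressive power).** *Let $L$ be a first-order team logic, $|M|\ge2$, and $\tau=\tau(L,M)$. Then $\tau$ is a closure type. Moreover, $g^*\mathcal P$ is $L$-definable on $M$ for every $\mathcal P\in\mathbb C_\tau$ over $I$ and every function $g:M^k\to I$.*

*Proof.* The definable properties include the flat ones and are closed under $\cap$ and $\vee$. They are also closed under pullback along any $\rho:M^k\to\wp(M^l)$. To see this, interpret a fresh symbol $G$ as $\{(\bar a,\bar b)\mid\bar b\in\rho(\bar a)\}$ and use the formula
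$$\forall\bar y\,(G(\bar x,\bar y)\hookrightarrow\theta(\bar y)).$$

Let $\mathbb C$ consist of the finite $\mathcal P$ such that $g^*\mathcal P$ is definable for all $k$ and all functions $g:M^k\to I$. Pullback along a function preserves flatness and commutes with $\cap$ and $\vee$. So $\mathbb C$ contains the flat properties and is closed under these operations.

A finite $\mathcal P$ is in $\mathbb C$ iff it is a pullback of a definable property. For sufficiency, compose the two pullbacks. For necessity, choose $g$ surjective, which is possible as $|M|\geq2$. Then $\mathcal P$ is the pullback of $g^*\mathcal P$ along $i\mapsto g^{-1}(i)$. Hence $\mathbb C$ is full and its members satisfy $\tau$.

Suppose a definable $\mathcal Q$ over $M^l$ violates some condition. Let $I$ be the finite partition of $M^l$ generated by the sets witnessing the violation. Then $\{J\subseteq I\mid\bigcup J\in\mathcal Q\}$ is in $\mathbb C$ and violates the same condition. So $\tau$ is exactly the set of conditions satisfied throughout $\mathbb C$, and Theorem 3.1 applies. ∎

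### 3.2 Normal forms for countermodels

Fix a closure type $\tau$. Write $\mathrm{cl}_\tau(\mathcal R)$ for the least property that includes $\mathcal R$ and satisfies $\tau$, and $[A,B]$ for the *interval* $\{S\mid A\subseteq S\subseteq B\}$.

**Lemma 3.3.** *Let $\mathcal R$ have finitely many members. Let $\mathcal G$ be its closure under those of $\mathsf E,\mathsf E_0,\mathsf U,\mathsf U_0$ that are in $\tau$. If $\mathsf C\in\tau$, or if $\mathsf C_0\in\tau$ and $\emptyset\in\mathcal G$, then*
$$\mathrm{cl}_\tau(\mathcal R)=\bigcup_{A,B\in\mathcal G}[A,B].$$
*Otherwise $\mathrm{cl}_\tau(\mathcal R)=\mathcal G$. In both cases it is a finite union of intervals whose endpoints are unions of zero or more members of $\mathcal R$.*

*Proof.* In the second case $\mathcal G$ already satisfies $\tau$. In the first case the displayed union is convex and is included in $\mathrm{cl}_\tau(\mathcal R)$. It is empty iff $\mathcal G$ is, contains $\emptyset$ iff $\mathcal G$ does, and is union closed if $\mathcal G$ is. So it satisfies $\tau$. ∎

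Suppose each $V(P)$ is given as a finite union of intervals. A *realization* of $\psi$ is formed in two steps. First, replace each global disjunction by one of its disjuncts. Then replace each remaining occurrence of $P(\bar x)$ by an atom $[A,B](\bar x)$, where $[A,B]$ is one of the intervals of $V(P)$. This atom holds in $X$ iff $X(\bar x)\in[A,B]$.

There are finitely many realizations. Since $\wedge,\vee,\exists,\forall$ distribute over $\sqcup$, a team satisfies $\psi$ iff it satisfies one of them.

For a realization $\chi$, form the first-order formula $\chi^\flat$ by replacing $\mathrm{NE}$ with $\top$ and $[A,B](\bar x)$ with $\bar x\in B$. We identify $\chi^\flat$ with the set of assignments that satisfy it.

Given $X$, we assign a *canonical team* $X_o$ to each subformula occurrence $o$ in $\chi$. The whole formula receives $X$. If an occurrence has received $Y$, then:

- in $\chi_1\wedge\chi_2$, each conjunct receives $Y$;
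- in $\chi_1\vee\chi_2$, the disjunct $\chi_j$ receives $Y\cap\chi_j^\flat$;
- in $\exists x\chi_1$, the formula $\chi_1$ receives $Y[M/x]\cap\chi_1^\flat$;
- in $\forall x\chi_1$, the formula $\chi_1$ receives $Y[M/x]$.

**Lemma 3.4 (Canonical witnesses).** *We have $X\vDash\chi$ iff the following all hold:*

1. *$X\subseteq\chi^\flat$;*
2. *$X_o\neq\emptyset$ at each occurrence $o$ of $\mathrm{NE}$;*
3. *$A\subseteq X_o(\bar x)$ at each occurrence $o$ of an atom $[A,B](\bar x)$.*

*In that case the canonical teams witness $X\vDash\chi$.*

*Proof.* By induction, any team satisfying a subformula $\eta$ is included in $\eta^\flat$. Suppose $X\vDash\chi$, with witnessing teams $Y_o$. Then item 1 holds. A top-down induction gives $Y_o\subseteq X_o$ for all $o$, and items 2 and 3 follow.

Conversely, assume item 1. A top-down induction gives $X_o\subseteq\eta^\flat$ at each occurrence $o$ of a subformula $\eta$. Hence the two teams below a disjunction cover its team. Likewise, the team $Y'$ below an existential quantifier with team $Y$ satisfies $Y'[M/x]=Y[M/x]$. All literals hold in their canonical teams, and so do the upper bounds of the intervals. What remains is exactly items 2 and 3. ∎

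The next lemma rests on the fact that the canonical teams do not depend on the lower endpoints $A$.

**Lemma 3.5 (Finite partitions).** *Suppose $X\vDash\phi$ and $X\nvDash\psi$ in $\mathfrak M$ under a $\tau$-valuation $V$. Then the same holds under a valuation whose values have the form $g^*\mathcal P$, with $g$ a function and $\mathcal P\in\mathbb C_\tau$.*

*Proof.* Choose witnesses for $X\vDash\phi$. They use a finite set $\mathcal R_P\subseteq V(P)$ of relations for each $P$, at most one per occurrence. Then $X\vDash\phi$ under every valuation whose value at each $P$ includes $\mathcal R_P$.

Put $V_0(P)=\mathrm{cl}_\tau(\mathcal R_P)\subseteq V(P)$, and write it as a finite union of intervals by Lemma 3.3. By monotonicity, $X\nvDash\psi$ under $V_0$. So every realization of $\psi$ violates an item of Lemma 3.4.

For each realization violating item 3, choose a tuple in one of the nonempty differences $A\setminus X_o(\bar x)$. Let $F$ be the finite set of chosen tuples. Obtain $V_1$ from $V_0$ by replacing every interval $[A,B]$ with $[A\cap F,B]$. This changes no $\chi^\flat$ and no canonical team, so every realization still fails. Thus $X\nvDash\psi$ under $V_1$.

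For $k$-ary $P$, let $I$ be the finite partition of $M^k$ generated by $\mathcal R_P$ and the singletons of the $k$-tuples in $F$. Let $g:M^k\to I$ be the quotient map, and put
$$\mathcal P=\{J\subseteq I\mid\textstyle\bigcup J\in V_0(P)\}.$$
As a pullback of $V_0(P)$, this is in $\mathbb C_\tau$. Clearly $\mathcal R_P\subseteq g^*\mathcal P$.

If $S\in g^*\mathcal P$, then $\hat S=\bigcup g[S]$ lies in some interval $[A,B]$ of $V_0(P)$. Since $S\subseteq\hat S$ and $S\cap F=\hat S\cap F$, we have $S\in[A\cap F,B]$. Therefore $\mathcal R_P\subseteq g^*\mathcal P\subseteq V_1(P)$, and the valuation $P\mapsto g^*\mathcal P$ is as required. ∎

**Theorem 3.6 (Closure types determine laws).** *Let $L$ be a first-order team logic and $|M|\ge2$. A sequent is a law of $L$ on $M$ iff it is $\tau(L,M)$-valid on $M$.*

*Proof.* Definable properties satisfy $\tau(L,M)$, so $\tau(L,M)$-valid sequents are laws. Any other sequent has a countermodel as in Lemma 3.5. The values of its valuation are $L$-definable by Corollary 3.2. ∎

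**Remark 3.7 (Side conditions).** The proofs treat each metavariable separately. They apply unchanged when each $P$ ranges over its own team logic $L_P$, such as the $\mathrm{NE}$-free fragment of a given logic. The value of $P$ is then required to satisfy $\tau(L_P,M)$. So a side condition restricting a metavariable to a team logic can always be replaced by closure conditions. The same holds for Theorems 4.3 and 4.9 below.

## 4 Axiomatizations and Decidability

We first axiomatize the first-order laws. We then use this axiomatization to decide the modal laws, and finally treat the full language of BSML.

### 4.1 First-order team logics

The system has three kinds of *statements*:

- first-order sentences;
- $A:\phi$, where $A(\bar v)$ is first-order, meaning that the team defined by $A$ satisfies the schema $\phi$;
- $P\langle B\rangle$, where $B(u_1,\dots,u_k)$ is first-order, meaning that the relation defined by $B$ is in $V(P)$.

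The $u_j$ are fixed variables outside $\bar v$. We write $A\preceq B$ and $A\approx B$ for the universal closures of $A\to B$ and $A\leftrightarrow B$.

**Definition 4.1 (Natural deduction system for $\tau$).** Premises stand to the left of "/". A rule written with $\Longleftrightarrow$ may be used in both directions.

(a) *Classical rules.*

- First-order sentences may be inferred from one another by classical natural deduction.
- Any statement may be inferred from the sentence $\bot$.
- A statement derived both from a sentence $\gamma$ and from $\neg\gamma$ may be inferred, discharging these assumptions.

(b) *Invertible rules.*
$$\begin{aligned}
A:\alpha&\iff A\preceq\alpha\\
A:\mathrm{NE}&\iff\exists\bar v\,A\\
A:P(\bar x)&\iff P\langle\exists\bar v\,(A\wedge\bar u=\bar x)\rangle\\
A:\phi\wedge\psi&\iff A:\phi\ \text{ and }\ A:\psi\\
A:\forall x\phi&\iff\exists xA:\phi
\end{aligned}$$

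(c) *Introduction rules.*

- $B:\phi,\quad B':\psi,\quad A\approx B\vee B'\quad/\quad A:\phi\vee\psi$
- $B:\phi,\quad\exists xA\approx\exists xB\quad/\quad A:\exists x\phi$
- $A:\phi\ /\ A:\phi\sqcup\psi$, and $A:\psi\ /\ A:\phi\sqcup\psi$

(d) *Elimination rules.*

- From $A:\phi\vee\psi$ or $A:\exists x\phi$, infer any statement derived from the premises of the corresponding rule in (c), and discharge those premises. Here $B$ and $B'$ must be atoms $S(\bar v)$ and $S'(\bar v)$. The symbols $S,S'$ must be distinct, and must not occur in the major premise, the conclusion or any other open assumption.
- From $A:\phi\sqcup\psi$, infer any statement derived both from $A:\phi$ and from $A:\psi$, and discharge these assumptions.

(e) *Extensionality.* $P\langle B\rangle,\ B\approx B'\ /\ P\langle B'\rangle$.

(f) *Closure rules*, one for each condition in $\tau$.

- $\mathsf E$: $\ /\ P\langle\bot\rangle$
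- $\mathsf E_0$: $P\langle B\rangle\ /\ P\langle\bot\rangle$
- $\mathsf U$: $P\langle B\rangle,\ P\langle B'\rangle\ /\ P\langle B\vee B'\rangle$
- $\mathsf C$: $P\langle B\rangle,\ P\langle B''\rangle,\ B\preceq B',\ B'\preceq B''\ /\ P\langle B'\rangle$
- $\mathsf U_0$, $\mathsf C_0$: as $\mathsf U$ and $\mathsf C$, with the extra premise $P\langle\bot\rangle$

Let $\Gamma$ be a set of sentences in the language of pure equality. We write $\Gamma\vdash_\tau\phi\Rightarrow\psi$ if $Z(\bar v):\psi$ is derivable from $\Gamma$ and $Z(\bar v):\phi$, where $Z$ is a relation symbol not in $\phi$ or $\psi$. Let $\Gamma_\infty$ say, for each $n$, that there are at least $n$ elements.

**Theorem 4.2 (Soundness).** *If $\Gamma\vdash_\tau\phi\Rightarrow\psi$, then the sequent is $\tau$-valid on every domain satisfying $\Gamma$.*

*Proof.* Every rule preserves truth in a structure with a $\tau$-valuation. For (d), interpret the fresh symbols by witnessing teams. Finally, $Z$ can be interpreted as any team. ∎

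The introduction rules accept only definable teams as witnesses, whereas the semantics quantifies over all teams. Lemma 3.4 closes this gap.

**Theorem 4.3 (Completeness).**

1. *If $\phi\Rightarrow\psi$ is $\tau$-valid on every domain satisfying $\Gamma$, then $\Gamma\vdash_\tau\phi\Rightarrow\psi$.*
2. *If it is $\tau$-valid on one infinite domain, then $\Gamma_\infty\vdash_\tau\phi\Rightarrow\psi$.*

*Proof.* We prove both items together, taking $\Gamma=\Gamma_\infty$ in item 2. Call a structure *admitted* if its domain is among those in the hypothesis. Every model of $\Gamma$ is elementarily equivalent to an admitted structure. For item 2, this is the Löwenheim–Skolem theorem.

Let $\Delta$ be a finite set of statements that implies $Z:\psi$ in all admitted structures with $\tau$-valuations. We show that $Z:\psi$ is derivable from $\Gamma\cup\Delta$, by induction on the total size of the schemas in $\Delta$.

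Suppose $\Delta$ contains a statement $A:\eta$. Replace it by the right-hand side of its rule in (b), or by the assumptions of its rule in (d), using fresh symbols. For $\sqcup$ this produces two sets. Each new set implies $\Delta$ and has smaller total size. So the induction hypothesis and the rule give the desired derivation.

It remains to consider a $\Delta$ consisting of a set $\Sigma$ of first-order sentences and some statements $P\langle B\rangle$. Let $\mathfrak M$ be an admitted model of $\Sigma$, and put
$$V(P)=\mathrm{cl}_\tau\{B^{\mathfrak M}\mid P\langle B\rangle\in\Delta\}.$$
Then $\Delta$ holds, so $Z^{\mathfrak M}$ satisfies a realization of $\psi$. By Lemma 3.3, the endpoints of its intervals are first-order definable without parameters. Hence so are its canonical teams. Choose defining formulas $A_o$ by following the construction of these teams, starting with $Z(\bar v)$.

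We derive $Z:\psi$ from $\Delta\cup\mathrm{Th}(\mathfrak M)$, working from the atoms upwards.

- At a literal or $\mathrm{NE}$, the premise required by (b) is true in $\mathfrak M$.
- At an occurrence $o$ of $P(\bar x)$, rules (e) and (f) give $P\langle B\rangle$ for a definition $B$ of each member of the family $\mathcal G$ of Lemma 3.3. One more use of (e), $\mathsf C$ or $\mathsf C_0$ gives $P\langle\exists\bar v(A_o\wedge\bar u=\bar x)\rangle$. Hence $A_o:P(\bar x)$.
- At a compound occurrence, use (b) or (c). The first-order premises are true in $\mathfrak M$, because the canonical teams are witnesses.

The derivation is finite. So some sentence $\gamma_{\mathfrak M}$ is true in $\mathfrak M$ and, together with $\Delta$, derives $Z:\psi$.

Every model of $\Gamma\cup\Sigma$ satisfies some $\gamma_{\mathfrak M}$. By first-order completeness, $\Gamma\cup\Sigma$ together with finitely many of the sentences $\neg\gamma_{\mathfrak M}$ derives $\bot$. The rules in (a) now give $Z:\psi$ from $\Gamma\cup\Delta$. ∎

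Let $\Lambda_\tau$ be the set of sequents derivable from $\Gamma_\infty$ in the system for $\tau$. It is recursively enumerable.

**Theorem 4.4 (The fifteen cores).** *The laws of a first-order team logic $L$ on an infinite domain $M$ form the set $\Lambda_{\tau(L,M)}$. The fifteen sets $\Lambda_\tau$ are distinct, and each occurs. For every $L$, the set of sequents that are laws on all infinite domains is recursively enumerable.*

*Proof.* The first claim combines Theorems 3.6, 4.2 and 4.3. The last follows because the set in question is an intersection of some of the fifteen sets.

For distinctness, let $P$ be a unary metavariable and let $p,q$ be unary relation symbols, all applied to $x$. Consider the sequents
$$\bot\Rightarrow P,\qquad P\Rightarrow(\bot\hookrightarrow P),\qquad P\vee P\Rightarrow P,$$
$$P\wedge((p\wedge q)\hookrightarrow P)\Rightarrow(p\hookrightarrow P).$$
They hold for all teams and all interpretations of $p,q$ iff $V(P)$ satisfies $\mathsf E$, $\mathsf E_0$, $\mathsf U$ and $\mathsf C$, respectively. Adding the conjunct $\bot\hookrightarrow P$ to the premises of the last two expresses $\mathsf U_0$ and $\mathsf C_0$. By Fact 2.3, each of these six sequents is in $\Lambda_\tau$ iff its condition is in $\tau$.

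To realize $\tau$, let $g_m:M^{2m}\to\{0,1\}^m$ record which of the equalities $x_j=y_j$ hold. Extend first-order logic by an atom defining $g_m^*\mathcal P$, for each $m\ge1$ and each $\mathcal P\in\mathbb C_\tau$ over $\{0,1\}^m$.

All formulas of this logic satisfy $\tau$ by Lemma 2.4, since $\forall x$ is a pullback and $\exists x$ is an image followed by a pullback. Since $g_m$ is onto, Fact 2.3 shows that no further condition holds. ∎

For the standard logics, no restriction on the domain is needed.

**Corollary 4.5.** *Let $L$ be dependence logic, inclusion logic, independence logic, or first-order logic with $\mathrm{NE}$ or with Boolean negation. Let $\tau$ be its type in the table of Section 2. Then $\phi\Rightarrow\psi$ is a law of $L$ on all domains iff $\emptyset\vdash_\tau\phi\Rightarrow\psi$.*

*Proof.* These logics satisfy the listed conditions by Lemma 2.4, and violate the others on every domain with at least two elements. On a one-element domain there are just four properties of each arity. The first three logics define the two that satisfy $\mathsf E$, and the other logics define all four. So on every domain the laws are the $\tau$-valid sequents. Apply Theorems 4.2 and 4.3. ∎

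**Remark 4.6 (Strict semantics).** Theorem 4.3 has no analogue for the strict existential quantifier, which chooses one value per assignment. Let $\gamma$ be a first-order sentence, and let $\beta$ say that a fresh predicate $p$ holds of all but exactly one element. Consider
$$\mathrm{NE}\wedge\gamma\wedge\beta\wedge\forall yP(y)\Rightarrow\forall x(p(x)\hookrightarrow\exists yP(y)).$$
Under strict semantics this holds in every infinite structure, where $\beta$ ensures that $p$ can be mapped onto $M$. It fails in every finite model of $\gamma\wedge\beta$: take $V(P)=\{M\}$ and a singleton team. By Trakhtenbrot's theorem, the sequents valid under all valuations are then not recursively enumerable.

### 4.2 Modal team logics

*Modal schemas* are built from propositional literals, $\bot$, $\top$ and metavariables, using $\wedge,\vee,\sqcup$ and the modalities of modal dependence logic [21]. They are evaluated at states $s\subseteq W$ of a Kripke model with worlds $W$ and relation $R$. A metavariable denotes a property over $W$, and:

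- $s\vDash[R]\phi$ iff $R[s]\vDash\phi$;
- $s\vDash\langle R\rangle\phi$ iff $t\vDash\phi$ for some $t\subseteq R[s]$ containing a successor of each world in $s$.

Call a formula *propositional* if it defines, in every model, the pullback of a fixed property over $\{0,1\}^n$ along the truth values of its $n$ variables.

**Definition 4.7.** A *modal team logic* $L$ is a set of formulas evaluated at states, each depending on finitely many propositional variables, such that:

- $L$ contains the variables and is closed under $\wedge$, $\vee$ and renaming of variables;
- every closure condition satisfied by all propositional formulas of $L$ is satisfied by all its formulas.

Let $\tau(L)$ be the set of these conditions. A modal sequent is a *law* of $L$ if all its instances by formulas of $L$ are valid.

This covers the three logics of [3]. It also covers propositional or modal logic extended by any family of propositional dependency atoms, by Lemma 2.4 and Lemma 4.8 below applied to the propositional fragment.

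Without quantifiers, the analogue of Corollary 3.2 fails: a logic need not define every finite property of its type. We show that it can still *approximate* each such property, once every world is replaced by many copies.

Let $\mathbb K$ be the class of properties defined by propositional formulas of $L$ in finite models. It contains the flat properties and is closed under $\cap$, $\vee$ and pullbacks along functions. It is also closed under pullbacks along partial functions. Indeed, if $f$ has domain $D\subseteq I$ and $f'$ is a total extension, then
$$f^*\mathcal Q=(f'^*\mathcal Q\cap\wp(D))\vee\wp(I\setminus D).$$

Write $[N]=\{1,\dots,N\}$. For a finite property $\mathcal P$ over $I$, let $H_N(\mathcal P)$ be the least member of $\mathbb K$ over $I\times[N]$ that contains $J\times[N]$ for all $J\in\mathcal P$.

Consider sequences $s_n\subseteq I\times[N_n]$ with $N_n\to\infty$. Such a sequence *converges to* $J\subseteq I$ if the number of points of $s_n$ over $i$ tends to infinity for $i\in J$ and is bounded for $i\notin J$. Every such sequence has a convergent subsequence, and limits commute with binary unions.

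We call $\mathcal P$ *approximable* if every convergent sequence with $s_n\in H_{N_n}(\mathcal P)$ has its limit in $\mathcal P$.

**Lemma 4.8 (Approximation).** *The set $\tau(L)$ is a closure type, and every property in $\mathbb C_{\tau(L)}$ is approximable.*

We postpone the proof and first derive the main result.

**Theorem 4.9 (Modal laws).** *For a modal sequent, the following are equivalent:*

1. *it is a law of $L$;*
2. *it holds in all Kripke models under all $\tau(L)$-valuations;*
3. *it holds in all finite Kripke models under all $\tau(L)$-valuations.*

*Modal team logics have exactly fifteen sets of laws, and all are decidable.*

*Proof.* Write $\tau=\tau(L)$. The implication from 2 to 1 is immediate.

*From 3 to 2.* Use the standard translation, which treats metavariables as unary and sets
$$(\langle R\rangle\phi)^x=\exists y(Rxy\wedge\phi^y),\qquad([R]\phi)^x=\forall y(Rxy\hookrightarrow\phi^y).$$
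By induction, $X\vDash\phi^x$ iff $X(x)\vDash\phi$. So by Lemma 3.5, we may assume that a countermodel has $V(P)=g_P^*\mathcal P_P$ with $\mathcal P_P\in\mathbb C_\tau$.

Encode the finitely many values of $g_P$ by fresh propositional variables, letting every truth assignment encode some value. Then $V(P)$ is defined by a propositional formula, possibly using Boolean negation, which defines a pullback of $\mathcal P_P$ in *every* model.

Substitute these formulas into the sequent. The resulting formulas are invariant under bounded state bisimulation [16]. Over finitely many variables, every model with a state is $k$-bisimilar to a finite one [3, proof of the finite model property]. We obtain a finite countermodel, whose valuation satisfies $\tau$ by Lemma 2.4.

*From 1 to 3.* Take a finite model with a $\tau$-valuation $V$. On the disjoint union of $N$ copies of it, with worlds $W\times[N]$, put $V_N(P)=H_N(V(P))$. We claim that for every modal schema $\chi$:

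- (a) if $t\vDash\chi$ under $V$, then $t\times[N]\vDash\chi$ under $V_N$;
- (b) if $t_n\vDash\chi$ under $V_{N_n}$ for all $n$, and $t_n$ converges to $t$, then $t\vDash\chi$ under $V$.

For (a), multiply every witnessing state by $[N]$.

We prove (b) by induction. Literals, constants and $\wedge$ are immediate, and metavariables are covered by Lemma 4.8. For $\sqcup$, pass to a subsequence on which one fixed disjunct holds. For $\vee$, pass to a subsequence on which both parts of the split converge. For $[R]$, observe that $R[t_n]$ converges to $R[t]$.

For $\langle R\rangle$, pass to a subsequence on which the witnesses $u_n$ converge, say to $u$. The number of points of $t_n$ over $w$ is at most the number of points of $u_n$ over successors of $w$. So each $w\in t$ has a successor in $u$. Symmetrically, each world in $u$ has a predecessor in $t$. By the induction hypothesis, $u$ is a witness for $t$. This proves the claim.

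Now let $\phi\Rightarrow\psi$ be a law, and suppose $s\vDash\phi$. The values of $V_N$ are definable in $L$ using fresh variables. So (a) and the law give $s\times[N]\vDash\psi$ for every $N$. By (b), $s\vDash\psi$.

Item 2 is recursively enumerable by the standard translation and Theorems 4.2 and 4.3. The negation of item 3 is recursively enumerable too, so the laws are decidable.

The six sequents in the proof of Theorem 4.4 are also modal sequents, and they separate the fifteen types. Each type is realized by adding atoms for the properties in $\mathbb C_\tau$ over the sets $\{0,1\}^m$. ∎

*Proof of Lemma 4.8.* Let $\mathbb A$ be the class of approximable properties. We show that it includes $\mathbb K$ and is full.

*Inclusion of $\mathbb K$.* Let $\mathcal P\in\mathbb K$, and let $s_n\in H_{N_n}(\mathcal P)$ converge to $J$. Choose $n$ such that $s_n$ contains a point over each $i\in J$ and omits a point over each $i\notin J$.

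Let $f$ be the projection $I\times[N_n]\to I$, made undefined at the points of $s_n$ over $I\setminus J$. Then $f[K\times[N_n]]=K$ for all $K\subseteq I$. Hence $H_{N_n}(\mathcal P)\subseteq f^*\mathcal P$, and $J=f[s_n]\in\mathcal P$.

*Closure under $\cap$ and $\vee$.* By minimality,
$$H_N(\mathcal P\cap\mathcal Q)\subseteq H_N(\mathcal P)\cap H_N(\mathcal Q),\qquad H_N(\mathcal P\vee\mathcal Q)\subseteq H_N(\mathcal P)\vee H_N(\mathcal Q).$$
The first inclusion settles $\cap$. For $\vee$, split each $s_n$ and pass to a subsequence on which both parts converge.

*Closure under pullbacks.* Let $\mathcal Q\in\mathbb A$ be over $I'$, let $\rho:I\to\wp(I')$, and let $s_n\in H_{N_n}(\rho^*\mathcal Q)$ converge to $J$.

For $i\in J$, let $D_{n,i}$ be the set of points over $i$ that are in $s_n$. For $i\notin J$, let it be the set of points over $i$ that are *not* in $s_n$. In both cases its size tends to infinity. Hence so does
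$$m_n=\lfloor\min_i|D_{n,i}|\,/\,|I'|\rfloor.$$

For large $n$, choose a partial function $f_n$ from $I\times[N_n]$ to $I'\times[m_n]$ as follows. For each $i$ it maps a subset of $D_{n,i}$ onto $\rho(i)\times[m_n]$, and it is undefined elsewhere. Then
$$f_n[K\times[N_n]]=\rho[K]\times[m_n]\ \text{ for all }K\subseteq I,\qquad f_n[s_n]=\rho[J]\times[m_n].$$
The first equation gives $H_{N_n}(\rho^*\mathcal Q)\subseteq f_n^*H_{m_n}(\mathcal Q)$. The second then gives $\rho[J]\times[m_n]\in H_{m_n}(\mathcal Q)$. This sequence converges to $\rho[J]$, so $\rho[J]\in\mathcal Q$. That is, $J\in\rho^*\mathcal Q$.

Thus $\mathbb A$ is full. Each $\mathcal P\in\mathbb A$ equals
$$\{J\mid J\times[N]\in H_N(\mathcal P)\text{ for all }N\}.$$
This is an intersection of pullbacks of members of $\mathbb K$, so it satisfies $\tau(L)$. Since also $\mathbb K\subseteq\mathbb A$, the conditions satisfied throughout $\mathbb A$ are exactly those in $\tau(L)$. Apply Theorem 3.1. ∎

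A sequence of nonempty states can converge to $\emptyset$, so the proof of Theorem 4.9 does not cover schemas containing $\mathrm{NE}$. In fact the classification fails for them.

**Proposition 4.10.** *If $\mathrm{NE}$ is allowed in modal schemas, logics of a single closure type have infinitely many different sets of laws.*

*Proof.* For $m\ge1$, let $L_m$ be propositional logic with atoms saying that a tuple of variables takes at most $m$ values. All these logics have the type of dependence logic. By induction, a formula of $L_m$ holds in every state of size at most $m$ whose singletons all satisfy it.

Write $\blacklozenge\chi$ for $(\chi\wedge\mathrm{NE})\vee\top$, and consider
$$\bigwedge_{i\le k}\blacklozenge(P\wedge p_i)\ \Rightarrow\ \blacklozenge\Big(P\wedge\bigwedge_{i\le k}\blacklozenge p_i\Big).$$
For $k\le m$ this is a law of $L_m$: choose one world from the witness for each conjunct on the left. For $k>m$ it is not. Take $k$ worlds, with only $p_i$ true at the $i$th, and let $P$ say that $p_1,\dots,p_k$ take at most $m$ values. ∎

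### 4.3 BSML and its extensions

We now consider the full languages of [3]. Their formulas are built from variables, $\bot$ and $\mathrm{NE}$ by $\neg,\wedge,\vee,\Diamond$, with $\oslash$ or $\sqcup$ added in the extensions. Support is defined as before, with these further clauses:

- $s$ supports $\neg\phi$ iff it anti-supports $\phi$;
- $s$ supports $\Diamond\phi$ iff, for each $w\in s$, some nonempty subset of $R[w]$ supports $\phi$;
- $s$ supports $\oslash\phi$ iff it supports $\phi$ or is empty.

A state $s$ anti-supports:

- $p$ iff $p$ is false throughout $s$;
- $\bot$ always, and $\mathrm{NE}$ iff $s=\emptyset$;
- $\neg\phi$ iff it supports $\phi$, and $\oslash\phi$ iff it anti-supports $\phi$;
- $\phi\wedge\psi$ iff it is the union of a state anti-supporting $\phi$ and one anti-supporting $\psi$;
- $\phi\vee\psi$ or $\phi\sqcup\psi$ iff it anti-supports both $\phi$ and $\psi$;
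- $\Diamond\phi$ iff $R[w]$ anti-supports $\phi$ for each $w\in s$.

We use three facts from [3, 5]. The logics have the types listed in Section 2. Invalid entailments have finite countermodels. A state supporting a formula is disjoint from every state anti-supporting it.

**Theorem 4.11 (Laws of the bilateral logics).** *Let $L$ be $\mathrm{BSML}$, $\mathrm{BSML}^{\oslash}$ or $\mathrm{BSML}^{\sqcup}$. It is decidable, given $\phi,\psi\in L$, whether $\sigma\phi\vDash\sigma\psi$ for all substitutions $\sigma$ of $L$-formulas for variables.*

Let $\tau$ be the type of $L$. A *bilateral valuation* on a frame assigns to each variable $p$ a family $V^+(p)$ of supporting states and a family $V^-(p)$ of anti-supporting states. Both must satisfy $\tau$, and $\bigcup V^+(p)$ must be disjoint from $\bigcup V^-(p)$. The next lemma uses a construction that Anttila [4] adapted from Burgess [6].

**Lemma 4.12.** *Some substitution instance of $\phi\vDash\psi$ fails iff $\phi\vDash\psi$ fails under a bilateral valuation on a finite frame.*

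*Proof.* From left to right, use the three facts above.

For the converse, take a fresh variable $q_w$ true only at $w$, for each world $w$. Put $q_B=\bigvee_{w\in B}q_w$ and $\theta_s=\bigvee_{w\in s}(q_w\wedge\mathrm{NE})$. The normal forms of [3, 5] define any nonempty $\mathcal P$ satisfying $\tau$:

- in $\mathrm{BSML}^{\sqcup}$, by $\bigsqcup_{s\in\mathcal P}\theta_s$;
- in $\mathrm{BSML}^{\oslash}$, by $\bigvee_{s\in\mathcal P}\oslash\theta_s$, conjoined with $\mathrm{NE}$ if $\emptyset\notin\mathcal P$;
- in BSML, by the conjunction of $q_{\bigcup\mathcal P}$ and the formulas $(q_B\wedge\mathrm{NE})\vee\neg\bot$, for all $B$ meeting every member of $\mathcal P$.

The empty property is defined by $\kappa=\bot\wedge\mathrm{NE}$. All these formulas are anti-supported by $\emptyset$.

No state supports or anti-supports $\kappa\vee\neg\kappa$. So $\delta=\Diamond(\kappa\vee\neg\kappa)$ is supported by $\emptyset$ alone, and anti-supported by $\emptyset$ alone.

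Let $\theta^+$ and $\theta^-$ define $V^+(p)$ and $V^-(p)$ as above. Then $\theta^\pm\vee\delta$ has the same support as $\theta^\pm$, and is anti-supported exactly by $\emptyset$. Let a fresh variable $a$ be true exactly on $\bigcup V^+(p)$, and put
$$\sigma p=(a\wedge(\theta^+\vee\delta))\vee(\neg a\wedge\neg(\theta^-\vee\delta)).$$
The second disjunct is supported exactly by $\emptyset$, so $\sigma p$ has support $V^+(p)$.

A state anti-supports the first disjunct iff $a$ is false throughout it. Such a state anti-supports the second disjunct iff it is in $V^-(p)$. Since $a$ is false throughout every member of $V^-(p)$, the anti-support of $\sigma p$ is $V^-(p)$. Hence $\sigma\phi\nvDash\sigma\psi$. ∎

*Proof of Theorem 4.11.* Suppose a state $s$ is a counterexample under a bilateral valuation on a finite frame. Unravel the frame from $s$ to the modal depth of $\phi$ and $\psi$. Add a root $r$ whose children are the copies of the worlds in $s$. Pull the valuation back to the sets of non-root nodes, along the map sending a path to its last world.

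By induction, a set of nodes at one level supports or anti-supports a formula of the remaining modal depth iff its image does. So $R[r]$ is a counterexample in a finite tree.

Choose witnesses for the support of $\phi$ by $R[r]$. For each node $w$, each subformula occurrence is evaluated at most once on a set of children of $w$. This follows by top-down induction. Evaluating $\Diamond\chi$ at $t$ calls for one evaluation of $\chi$ below each $w\in t$, and $w$ has only one parent.

For each occurrence $o$ of a variable in $\phi$, let $A_o$ be the set of nodes $w$ for which such an evaluation is made. Let $Y_o$ be the union of the states used. Put
$$\mathcal R^+(p)=\{R[w]\cap Y_o\mid w\in A_o,\ o\text{ a positive occurrence of }p\}.$$
Define $\mathcal R^-(p)$ likewise from the negative occurrences. The valuation with values $\mathrm{cl}_\tau(\mathcal R^\pm(p))$ is included in the previous one and retains the witnesses for $\phi$. It is therefore bilateral, and $R[r]$ remains a counterexample.

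Membership of $t$ in $\mathrm{cl}_\tau(\mathcal R)$ is expressible in monadic second-order logic from the sets $A_o,Y_o$. It means:

- for $\mathrm{BSML}^{\sqcup}$, that $t\in\mathcal R$;
- for $\mathrm{BSML}^{\oslash}$, that $t$ includes a member of $\mathcal R$ and is the union of the members it includes;
- for BSML, that $t$ includes a member of $\mathcal R$ and $t\subseteq\bigcup\mathcal R$.

The semantic clauses and the disjointness requirement are expressible as well. We can thus compute a monadic second-order sentence saying that some choice of the $A_o,Y_o$ gives a bilateral valuation under which $R[r]$ is a counterexample.

By Lemma 4.12, this sentence holds in a finite tree iff some substitution instance fails. Satisfiability of monadic second-order sentences in finite trees is decidable [19]. ∎

## 5 Conclusion

Six closure conditions determine the laws that the standard connectives and quantifiers obey in a team logic. They give fifteen cores, which are axiomatizable in the first-order setting and decidable in the modal setting. The cores of BSML and its two extensions are decidable also in their full bilateral languages.

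Three problems remain open. First, our systems use labels, and it would be useful to have complete systems in the language of schemas alone. Second, our decision procedures give no reasonable complexity bounds. Third, modal laws that mention $\mathrm{NE}$ detect more than the closure type, by Proposition 4.10. We do not know which invariants classify these laws, or whether they are decidable for every extension of BSML by finitely many atoms.
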